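\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Isometries on symmetric operator spaces: a short proof]{Hermitian operators and isometries on symmetric operator spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a semifinite von Neumann algebra that is either atomless or atomic with atoms of equal trace. Let $E(\cM,\tau)$ be a symmetric operator space with an order continuous norm that is not a multiple of $\norm{\cdot}_2$. Huang and Sukochev determined the hermitian operators on such spaces and the surjective isometries between them. We give a short proof of both theorems under their original hypotheses. It rests on the identity $[[H,L_a],R_b]=0$, which holds for every hermitian operator $H$ and all left and right multiplications $L_a$, $R_b$. The description of isometries follows from this identity and the Leibniz rule, with no appeal to Gleason's theorem or to any structure theorem for hermitian operators or derivations.
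\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short solution to the following problem, which goes back to \cite{CMS,Sukochev} and was first solved by Huang and Sukochev \cite{HS}.

\begin{question}\label{q}
What is the general form of a surjective linear isometry between two complex symmetric operator spaces with order continuous norms?
\end{question}

For $L_p$-spaces of functions, the answer is due to Banach \cite{Banach} and Lamperti \cite{Lamperti}. Lumer \cite{Lumer61,Lumer63} introduced the method of hermitian operators and applied it to Orlicz spaces. Zaidenberg \cite{Zaidenberg} and Arazy \cite{Arazy} then treated symmetric function and sequence spaces. On the noncommutative side, Kadison \cite{K51} dealt with operator algebras, Yeadon \cite{Yeadon} with $L_p$-spaces, Sourour \cite{Sourour} with separable symmetric ideals, and Sukochev \cite{Sukochev} with spaces over hyperfinite factors of type $II$. The general answer to Question \ref{q} is the main theorem of \cite{HS}.

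\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{th:iso}
For $j=1,2$, let $\cM_j$ be a von Neumann algebra with a semifinite faithful normal trace $\tau_j$, and suppose that $\cM_j$ is either atomless or atomic with atoms of equal trace. Let $E=E(\cM_1,\tau_1)$ and $F=F(\cM_2,\tau_2)$ be symmetric spaces, each with an order continuous norm not proportional to $\norm{\cdot}_2$. For every surjective linear isometry $T:E\to F$ there are a Jordan $*$-isomorphism $J$ of $\cM_1$ onto $\cM_2$, a central projection $z\in\cM_2$, and families $\{A_i\}_{i\in I}$, $\{B_i\}_{i\in I}$ in $F$ such that
\begin{equation}\label{eq:main}
T(x)=\sum_{i\in I}\big(J(x)A_iz+B_iJ(x)(\one-z)\big),\qquad x\in E\cap\cM_1,
\end{equation}
where the net of finite partial sums converges in the norm of $F$. Within each family, the left supports are pairwise orthogonal, and so are the right supports. The set $I$ is countable if $\cM_1$ or $\cM_2$ is $\sigma$-finite, and it may be taken to be a singleton if $\tau_1$ is finite.
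\end{theorem}

In \cite{HS}, this is deduced from a description of hermitian operators.

\begin{theorem}[{\cite[Theorem 1.3]{HS}}]\label{th:her}
Let $(\cM,\tau)$ and $E=E(\cM,\tau)$ satisfy the hypotheses of Theorem~\ref{th:iso}. A bounded operator $H$ on $E$ is hermitian if and only if
\[
H(x)=ax+xb,\qquad x\in E,
\]
for some self-adjoint $a,b\in\cM$. In that case the same formula defines a hermitian operator on $\cM$.
\end{theorem}

The proof in \cite{HS} begins with an orthogonality property of hermitian operators and then transfers $H$ to the $C^*$-algebra $C_0(\cM,\tau)$ of bounded $\tau$-compact operators. The transfer needs uniform bounds on the images of projections, the generalized Gleason theorem, a separate argument for the type $I_2$ summand, and a proof that $H$ is still hermitian for the operator norm. Sinclair's theorem \cite{Sinclair} and the spatiality of derivations then give Theorem \ref{th:her}. To reach Theorem \ref{th:iso}, the equation $ey+yf=ayb$ is analysed in an appendix, and $J$ is shown to be normal and then surjective. More recently, Fang, Guo, Huang and Sukochev \cite{FGHS} obtained a version of Theorem \ref{th:iso} for spaces with the Fatou property. Guo and Huang \cite{GH} treated real-linear isometries of self-adjoint parts, and their description of skew-hermitian operators also passes through $C_0(\cM,\tau)$.

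Our proof never leaves the space $E$. Write $L_a(x)=ax$ and $R_b(x)=xb$. We observe that the orthogonality property amounts to the identity
\begin{equation}\label{eq:first}
[[H,L_a],R_b]=0,\qquad a,b\in\cM.
\end{equation}
An operator commuting with all right multiplications is a left multiplication, so $[H,L_a]$ is a left multiplication. Applying \eqref{eq:first} to a product, we find that any \emph{algebra} spanned by hermitian operators acts by left multiplications on one central summand and by right multiplications on the other. The algebra $\{TL_aT^{-1}:a\in\cM_1\}$ is of this kind, and Theorem \ref{th:iso} follows. This argument does not use Theorem \ref{th:her}, which we obtain separately from \eqref{eq:first} and the Kadison--Sakai theorem.

Several ingredients are borrowed. Conjugating multiplications by an isometry is Lumer's idea, and the use of squares of hermitian operators is Sourour's. The orthogonality property (Lemma \ref{l:orth}) is essentially \cite[Lemma 3.3 and Corollary 3.4]{HS}, which extend \cite[Lemma 1]{Sourour}. We prove it by the rotation argument of Arazy \cite{Arazy} (see also \cite{ST}), arranged so that no dyadic approximation of projections is needed. Lemma \ref{l:comm} is known for $L_p$-spaces \cite{JS}, and the test on spectral projections in its proof appears in \cite[Lemma 3.5]{HS}. Identity \eqref{eq:first} is familiar in noncommutative geometry as the first-order condition \cite{Connes,DM}. What we add is the remark that hermitian operators satisfy it, and the deduction of both theorems from it.

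\section{Preliminaries}\label{s:p}

We fix notation and list the standard facts that will be used. For von Neumann algebras we refer to \cite{Tak}, and for noncommutative integration to \cite{DP,DPS,FK}.

\subsection{Projections and traces}
Throughout, $\cM$ is a von Neumann algebra with a semifinite faithful normal trace $\tau$, and $\cM$ is either atomless or atomic with atoms of equal trace. We write $p^\perp=\one-p$, and $l(x)$, $r(x)$, $C(x)$ for the left, right and central supports of $x$. The set $\cP_f$ of projections of finite trace is directed upwards to $\one$. Hence the ideal $\cF(\tau)=\{x\in\cM:r(x)\in\cP_f\}$ is weakly dense in $\cM$.

\begin{itemize}
\item[(P1)] A projection $g$ has a subprojection of any prescribed finite trace $s\in[0,\tau(g)]$, provided that in the atomic case $s$ is an integer multiple of the trace of an atom.
\item[(P2)] Every partial isometry $u\in\cF(\tau)$ has the form $u=w\,r(u)$ with $w\in\cM$ unitary \cite[Proposition V.1.38]{Tak}.
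\item[(P3)] If $a,b\in\cM$ and $a\cF(\tau)b=\{0\}$, then $C(a)b=0$. Indeed, $b^*\cM a^*=\{0\}$ by weak density, and the ranges of the operators in $\cM a^*$ span a dense subspace of the range of $C(a)$.
\end{itemize}

\subsection{Symmetric spaces}
Let $S(\cM,\tau)$ be the algebra of $\tau$-measurable operators, and let $\mu(x)$ be the singular value function of $x$. A Banach space $E\subset S(\cM,\tau)$ is \emph{symmetric} if, whenever $x\in E$, $y\in S(\cM,\tau)$ and $\mu(y)\le\mu(x)$, we have $y\in E$ and $\norm{y}_E\le\norm{x}_E$. Its norm is \emph{order continuous} if $x_\alpha\downarrow0$ in $E$ implies $\norm{x_\alpha}_E\to0$. A non-zero symmetric space with order continuous norm has the following properties (see \cite{DP,DPS}).

\begin{itemize}
\item[(E1)] We have $\cF(\tau)\subset E\subset L_1(\cM,\tau)+\cM$, and $\norm{axb}_E\le\norm{a}_\infty\norm{x}_E\norm{b}_\infty$ for $a,b\in\cM$ and $x\in E$. Convergence in $E$ implies convergence in measure.
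\item[(E2)] The ideal $\cF(\tau)$ is dense in $E$. If $x\in E$ and $p_\alpha\uparrow\one$ are projections, then $\norm{x-xp_\alpha}_E\to0$.
\item[(E3)] If $e_1,\dots,e_n\in\cP_f$ are non-zero and pairwise orthogonal, then the averaging map $P(x)=\sum_k\tau(e_k)^{-1}\tau(xe_k)e_k$ is a contraction on $E$.
\end{itemize}

For (E3), note that $P$ is a contraction on $L_1(\cM,\tau)$ and on $\cM$, so that $\int_0^t\mu(Px)\le\int_0^t\mu(x)$ for all $t>0$. An order continuous symmetric norm is monotone for this relation (see \cite[Chapter II, Theorem 4.10]{KPS} and \cite{DPS}).

By the spectral theorem, for $x\in\cF(\tau)$ the operator $|x|$ is a uniform limit of positive linear combinations of pairwise orthogonal subprojections of $r(x)$. We call these \emph{step approximations}. As $r(x)\in\cP_f$, they also converge in $E$ and in $L_2(\cM,\tau)$.

We put $\cL=\{L_a:a\in\cM\}$ and $\cR=\{R_a:a\in\cM\}$. These are commuting subalgebras of the algebra $B(E)$ of bounded operators on $E$. Since $\cP_f\subset E$, the maps $a\mapsto L_a$ and $a\mapsto R_a$ are injective.

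\subsection{Hermitian operators on a Banach space}
Let $X$ be a complex Banach space. We call $(x,\varphi)\in X\times X^*$ a \emph{norming pair} if $\norm{x}=\norm{\varphi}=\varphi(x)=1$. An operator $H\in B(X)$ is \emph{hermitian} if $\varphi(Hx)\in\mathbb R$ for every norming pair. This is equivalent to Lumer's definition by a semi-inner product, and to the condition that $e^{itH}$ is an isometry for every real $t$ \cite{BD}.

Thus the hermitian operators form a real vector space, and conjugation by a surjective isometry takes hermitian operators to hermitian operators. Moreover,
\begin{equation}\label{eq:zero}
\text{if both $H$ and $iH$ are hermitian, then $H=0$,}
\end{equation}
because the entire function $\zeta\mapsto e^{\zeta H}$ is then bounded. If $a=a^*\in\cM$, then $e^{ita}$ is unitary, so $L_a$ and $R_a$ are hermitian both on $E$ and on $\cM$.

\section{Hermitian operators}\label{s:her}

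From now on, $E=E(\cM,\tau)$ is a symmetric space with an order continuous norm not proportional to $\norm{\cdot}_2$. We identify $y\in\cF(\tau)$ with the functional $v\mapsto\tau(vy)$ on $E$.

The first lemma extracts from the hypothesis on the norm a norming pair whose two members are not parallel (compare \cite[Lemma 4]{Arazy}).

\begin{lemma}\label{l:pair}
There are non-zero pairwise orthogonal $e_1,\dots,e_n\in\cP_f$, $n\ge2$, and numbers $\xi_k,\eta_k\ge0$ with $\xi_1\eta_2\ne\xi_2\eta_1$, such that
\[
\Big(\sum_k\xi_kf_k,\ \sum_k\eta_kf_k\Big)
\]
is a norming pair whenever $f_1,\dots,f_n$ are pairwise orthogonal projections with $\tau(f_k)=\tau(e_k)$.
\end{lemma}

\begin{proof}
Let $\cA$ be the linear span of finitely many non-zero pairwise orthogonal $e_k\in\cP_f$, and let $x\in\cA_+$ with $\norm{x}_E=1$. By the Hahn--Banach theorem, there is $y\in\cA$ such that
\begin{equation}\label{eq:HB}
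\tau(xy)=1,\qquad |\tau(vy)|\le\norm{v}_E\quad(v\in\cA).
\end{equation}
Multiplication by a unitary of $\cA$ preserves the norm on $\cA$, and $\tau(x|y|)\ge|\tau(xy)|$. Hence $|y|$ also satisfies \eqref{eq:HB}, and we may take $y\ge0$.

Suppose that, for every $\cA$ and $x$, this $y$ is a multiple of $x$, so that $y=x/\norm{x}_2^2$. After rescaling, \eqref{eq:HB} gives
\[
\norm{v}_E\ge\tau(vx)\norm{x}_E\qquad\text{for all }x,v\in\cA_+\text{ with }\norm{x}_2=\norm{v}_2=1.
\]
Here $\tau(vx)=\cos\theta$, where $\theta$ is the Euclidean angle between $x$ and $v$. The great circle arc from $x$ to $v$ lies in $\cA_+$. Dividing it into $m$ equal parts, we get $\norm{v}_E\ge\cos^m(\theta/m)\norm{x}_E$, and letting $m\to\infty$ gives $\norm{v}_E\ge\norm{x}_E$. So the ratio $\norm{\cdot}_E/\norm{\cdot}_2$ is constant on each $\cA_+\setminus\{0\}$.

In particular, the ratio takes the same value at $f\in\cP_f$ and at each non-zero subprojection of $f$. On projections it depends only on the trace, so by (P1) it has a single value $c$ on $\cP_f\setminus\{0\}$. Hence it equals $c$ on every $\cA_+\setminus\{0\}$, and step approximations give $\norm{\cdot}_E=c\norm{\cdot}_2$ on $\cF(\tau)$. By (E1), (E2) and completeness, $E=L_2(\cM,\tau)$ with proportional norms. This is a contradiction.

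Therefore \eqref{eq:HB} holds for some linearly independent $x=\sum\xi_ke_k\ge0$ and $y=\sum\eta_ke_k\ge0$ with $\norm{x}_E=1$. After renumbering, $\xi_1\eta_2\ne\xi_2\eta_1$. Replacing the $e_k$ by the $f_k$ changes neither norms nor traces, so it preserves these relations. Finally, if $P$ is the averaging map for the $f_k$ and $y'=\sum\eta_kf_k$, then (E3) gives
\[
|\tau(vy')|=|\tau(P(v)y')|\le\norm{P(v)}_E\le\norm{v}_E,\qquad v\in E.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:orth}
If $H$ is a hermitian operator on $E$ and $p,q\in\cM$ are projections, then
\[
p^\perp H(pxq)q^\perp=0,\qquad x\in E.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $\tau(H(e)f)=0$ for all orthogonal $e,f\in\cP_f$.

Take $e_k,\xi_k,\eta_k$ from Lemma \ref{l:pair} and put $s_k=\tau(e_k)$. By (P1) and additivity in $e$ and $f$, we may assume that $\tau(e),\tau(f)\le\min\{s_1,s_2\}$. Since $\sum s_k\le\tau(\one)$, (P1) provides pairwise orthogonal subprojections of $\one-e-f$ with traces
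\[
s_1-\tau(e),\quad s_2-\tau(f),\quad s_3,\ \dots,\ s_n.
\]
Adding $e$ to the first and $f$ to the second, we obtain pairwise orthogonal $f_k$ with $\tau(f_k)=s_k$, $e\le f_1$ and $f\le f_2$.

Let $x=\sum\xi_kf_k$ and $y=\sum\eta_kf_k$. For $|\lambda|=|\nu|=1$, consider the unitary $w=\lambda e+\nu f+(\one-e-f)$. Then $(wx,yw^*)$ is a norming pair, and
\[
wx=\lambda\xi_1e+\nu\xi_2f+x_0,\qquad yw^*=\bar\lambda\eta_1e+\bar\nu\eta_2f+y_0,
\]
where $x_0$ and $y_0$ do not depend on $\lambda,\nu$. Thus $\tau(H(wx)yw^*)$ is a real-valued trigonometric polynomial in $(\lambda,\nu)$, and its coefficients at $\lambda\bar\nu$ and $\bar\lambda\nu$ are complex conjugates. With $t=|\tau(H(e)f)|$ and $t'=|\tau(H(f)e)|$, this gives
\[
\xi_1\eta_2\,t=\xi_2\eta_1\,t'.
\]
The same argument with $e$ and $f$ interchanged gives $\xi_1\eta_2\,t'=\xi_2\eta_1\,t$. Adding the two equalities, we get $(\xi_1\eta_2-\xi_2\eta_1)(t+t')=0$. Hence $t=0$.

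\textbf{Step 2.} Let $u\in p\cF(\tau)q$ and $v\in p^\perp\cF(\tau)q^\perp$ be partial isometries. Then $u+v$ is a partial isometry, so by (P2) there is a unitary $w$ with $u=w\,r(u)$ and $v=w\,r(v)$. Step 1, applied to the hermitian operator $L_w^{-1}HL_w$, yields
\[
\tau(H(u)v^*)=\tau\big(w^*H(w\,r(u))\,r(v)\big)=0.
\]
Now let $d=p^\perp H(u)q^\perp$ have polar decomposition $d=v_0|d|$. For $g\in\cP_f$ with $g\le r(d)$, the choice $v=v_0g$ gives $0=\tau(v^*d)=\tau(g|d|g)$, whence $g=0$. By semifiniteness, $d=0$. By (E2) and step approximations, the partial isometries in $p\cF(\tau)q$ span a dense subspace of $pEq$, and the lemma follows.
\end{proof}

The next proposition is the key to both theorems.

\begin{proposition}\label{p:first}
If $H$ is a hermitian operator on $E$, then $[[H,L_a],R_b]=0$ for all $a,b\in\cM$.
\end{proposition}

\begin{proof}
For every $S\in B(E)$ and all projections $p,q\in\cM$, we have
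\[
[S,L_p]=L_{p^\perp}SL_p-L_pSL_{p^\perp},\qquad [S,R_q]=R_{q^\perp}SR_q-R_qSR_{q^\perp}.
\]
Hence $[[H,L_p],R_q]$ is a signed sum of the four operators
\[
L_{p_1^\perp}R_{q_1^\perp}HL_{p_1}R_{q_1},\qquad p_1\in\{p,p^\perp\},\quad q_1\in\{q,q^\perp\}.
\]
Each of them vanishes by Lemma \ref{l:orth}. The double commutator is bilinear and bounded in $(a,b)$, and the projections span a norm dense subspace of $\cM$.
\end{proof}

\begin{lemma}\label{l:comm}
An operator $S\in B(E)$ that commutes with $\cR$ belongs to $\cL$, and one that commutes with $\cL$ belongs to $\cR$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to prove the first assertion. Let $e\in\cP_f$ and $\lambda>\norm{S}$. Since $S(e)=S(e)e$, the spectral projection $g$ of $|S(e)|$ for $(\lambda,\infty)$ satisfies $g\le e$. Therefore
\[
\lambda\norm{g}_E\le\norm{S(e)g}_E=\norm{S(g)}_E\le\norm{S}\,\norm{g}_E,
\]
and $g=0$. So $\{S(e)\}_{e\in\cP_f}$ is a bounded net in $\cM$. Let $a\in\cM$ be a cluster point of it in the weak operator topology. Since $S(f)e=S(e)$ for $f\ge e$, we have $ae=S(e)$ for all $e\in\cP_f$. For $x\in\cF(\tau)$ it follows that $S(x)=S(l(x))x=ax$, and $S=L_a$ by (E2).
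\end{proof}

We can now describe the hermitian operators. We use the Kadison--Sakai theorem \cite{K66,Sakai}: every derivation $\delta:\cM\to\cM$ of a von Neumann algebra has the form $\delta=[h,\cdot\,]$ with $h\in\cM$. Neither this theorem nor Theorem \ref{th:her} is used in Section \ref{s:iso}.

\begin{proof}[Proof of Theorem \ref{th:her}]
Sufficiency and the last assertion were noted in Section \ref{s:p}. Let $H$ be hermitian. By Proposition \ref{p:first} and Lemma \ref{l:comm}, for each $c\in\cM$ there is a unique $\delta(c)\in\cM$ with $[H,L_c]=L_{\delta(c)}$. The Leibniz rule for commutators shows that $\delta$ is a derivation, so $\delta=[h,\cdot\,]$ for some $h\in\cM$. Then $H-L_h$ commutes with $\cL$, and hence $H=L_h+R_k$ for some $k\in\cM$. Put $a=\operatorname{Re}h$ and $b=\operatorname{Re}k$. The hermitian operator
\[
H-L_a-R_b=i(L_{\operatorname{Im}h}+R_{\operatorname{Im}k})
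\]
is zero by \eqref{eq:zero}.
\end{proof}

\section{Isometries}\label{s:iso}

In this section we prove Theorem \ref{th:iso}. For a central projection $z\in\cM$, put
\[
\pi_z(c)=L_{zc}+R_{z^\perp c}\quad(c\in\cM),\qquad \fA_z=\pi_z(\cM)\subset B(E).
\]
The map $\pi_z$ is linear and injective, and
\begin{equation}\label{eq:prod}
\pi_z(c)\pi_z(d)=\pi_z(zcd+z^\perp dc).
\end{equation}
By \eqref{eq:zero}, $\pi_z(c)$ is hermitian if and only if $c=c^*$. In particular, $\fA_z$ is an algebra spanned by hermitian operators. Lemma \ref{l:comm} gives a test for membership: for $S\in B(E)$,
\begin{equation}\label{eq:test}
\text{if $L_zS$ commutes with $\cR$ and $L_{z^\perp}S$ commutes with $\cL$, then $S\in\fA_z$.}
\end{equation}
Indeed, in this case $L_zS=L_c$ and $L_{z^\perp}S=R_d$ for some $c,d\in\cM$, and $S=\pi_z(zc+z^\perp d)$.

The following lemma takes the place of the appendix of \cite{HS}, and it also yields the surjectivity of $J$.

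\begin{lemma}\label{l:alg}
Let $\fS$ be a subalgebra of $B(E)$ that is the complex linear span of a set of hermitian operators. Then $\fS\subset\fA_z$ for some central projection $z\in\cM$. If, in addition, $\cL\subset\fS$, then $\fS=\cL$.
\end{lemma}

\begin{proof}
Let $S\in\fS$ and $a,b\in\cM$. By Proposition \ref{p:first}, and since $L_a$ commutes with $R_b$,
\[
[[S,L_a],R_b]=0=[[S,R_b],L_a].
\]
By Lemma \ref{l:comm}, there are $\delta_S(a),\gamma_S(b)\in\cM$ such that
\[
[S,L_a]=L_{\delta_S(a)},\qquad [S,R_b]=R_{\gamma_S(b)}.
\]
If also $S'\in\fS$, then $SS'\in\fS$, and the Leibniz rule gives
\[
0=[[SS',L_a],R_b]=[S,L_a][S',R_b]+[S,R_b][S',L_a].
\]
In other words,
\begin{equation}\label{eq:pol}
\delta_S(a)\,x\,\gamma_{S'}(b)+\delta_{S'}(a)\,x\,\gamma_S(b)=0,\qquad x\in E.
\end{equation}
Taking $S'=S$ and using (P3), we get $C(\delta_S(a))\gamma_S(b)=0$. Hence multiplying \eqref{eq:pol} by $C(\delta_S(a))$ removes the second term and leaves the first unchanged. By (P3) again,
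\[
C(\delta_S(a))\,\gamma_{S'}(b)=0\qquad\text{for all }S,S'\in\fS\text{ and }a,b\in\cM.
\]
Let $z$ be the supremum of all the projections $C(\delta_S(a))$. Then $z\gamma_S(b)=0$ and $z^\perp\delta_S(a)=0$ for all $S,a,b$. This says that $L_zS$ commutes with $\cR$ and $L_{z^\perp}S$ commutes with $\cL$. By \eqref{eq:test}, $\fS\subset\fA_z$.

Suppose now that $\cL\subset\fS$. For every $a\in\cM$ we then have $L_{z^\perp a}\in L_{z^\perp}\fA_z\subset\cR$. So $L_{z^\perp a}$ commutes with $\cL$, that is, $z^\perp a$ is central. Hence $\pi_z(a)=L_a$ for all $a$, and $\fA_z=\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iso}]
Let $\cL\subset B(E)$ be the algebra of left multiplications by elements of $\cM_1$.

\textbf{Step 1: the Jordan isomorphism.}
The algebra $T\cL T^{-1}$ is spanned by hermitian operators on $F$. By Lemma \ref{l:alg}, $T\cL T^{-1}\subset\fA_z$ for some central projection $z\in\cM_2$. In turn, $T^{-1}\fA_zT$ is an algebra spanned by hermitian operators on $E$, and it contains $\cL$. By the second part of the lemma, it equals $\cL$. Thus $T\cL T^{-1}=\fA_z$, and the formula
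\begin{equation}\label{eq:J}
TL_aT^{-1}=\pi_z(J(a)),\qquad a\in\cM_1,
\end{equation}
defines a linear bijection $J:\cM_1\to\cM_2$. By \eqref{eq:prod}, $J(a^2)=J(a)^2$. If $a=a^*$, then $\pi_z(J(a))$ is hermitian, so $J(a)$ is self-adjoint. Hence $J$ is a surjective Jordan $*$-isomorphism.

\textbf{Step 2: the series.}
Choose non-zero pairwise orthogonal projections $\{e_i\}_{i\in I}$ of finite trace in $\cM_1$ with sum $\one$. If $\tau_1$ is finite, take the single projection $\one$. Put
\[
A_i=T(e_i)z,\qquad B_i=T(e_i)z^\perp.
\]
For $x\in E\cap\cM_1$, formula \eqref{eq:J} gives
\[
T(xe_i)=\pi_z(J(x))T(e_i)=J(x)A_iz+B_iJ(x)z^\perp.
\]
By (E2), $x=\sum_ixe_i$ in the norm of $E$. Applying $T$, we obtain \eqref{eq:main}.

\textbf{Step 3: the supports.}
Put $p_i=J(e_i)$, so that $TL_{e_i}T^{-1}=\pi_z(p_i)$. The operator $S_i=TR_{e_i}T^{-1}$ commutes with $T\cL T^{-1}=\fA_z$, that is, with $L_{zc}$ and $R_{z^\perp c}$ for all $c\in\cM_2$. By \eqref{eq:test} with $z^\perp$ in place of $z$, we have $S_i=\pi_{z^\perp}(q_i)$ for some $q_i\in\cM_2$.

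Each of the families $\{\pi_z(p_i)\}$ and $\{\pi_{z^\perp}(q_i)\}$ consists of non-zero hermitian idempotents with pairwise products zero. By \eqref{eq:prod}, each of $\{p_i\}$ and $\{q_i\}$ is therefore a family of non-zero pairwise orthogonal projections. Since $L_{e_i}$ and $R_{e_i}$ fix $e_i$, the operators $\pi_z(p_i)$ and $\pi_{z^\perp}(q_i)$ fix $T(e_i)$. Consequently,
\[
A_i=p_iA_iq_i,\qquad B_i=q_iB_ip_i,
\]
which proves the assertion about supports. Finally, $I$ indexes non-zero pairwise orthogonal projections in both $\cM_1$ and $\cM_2$, so it is countable if either algebra is $\sigma$-finite.
\end{proof}

\section{Final remarks}

\begin{remark}
The assumption that the norm is not proportional to $\norm{\cdot}_2$ enters only through Lemma \ref{l:pair}. Once Lemma \ref{l:orth} is established, the rest of the argument needs only the bimodule structure of $E$ and (E2). In particular, it makes no distinction between the types of $\cM$. The restriction on the atoms cannot be dropped, as a two-dimensional example in \cite[Section 6]{HS} shows.
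\end{remark}

\begin{remark}
In the statement of Theorem \ref{th:iso} in \cite{HS}, the finiteness hypothesis in the last assertion refers to a trace without an index. It has to be read as a hypothesis on $\tau_1$, as above. Indeed, if $I$ is a singleton, then \eqref{eq:main} bounds $\norm{e}_E$ uniformly over the projections $e$ of finite trace. This fails for an isometry of $L_1(0,\infty)$ onto $L_1(0,1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arazy} J. Arazy, \emph{Isometries of complex symmetric sequence spaces}, Math. Z. \textbf{188} (1985), 427--431.

\bibitem{Banach} S. Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Warsaw, 1932.

\bibitem{BD} F. Bonsall and J. Duncan, \emph{Numerical ranges of operators on normed spaces and of elements of normed algebras}, Cambridge Univ. Press, 1971.

\bibitem{CMS} V. Chilin, A. Medzhitov and F. Sukochev, \emph{Isometries of non-commutative Lorentz spaces}, Math. Z. \textbf{200} (1989), 527--545.

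\bibitem{Connes} A. Connes, \emph{Noncommutative geometry and reality}, J. Math. Phys. \textbf{36} (1995), 6194--6231.

\bibitem{DP} P. Dodds and B. de Pagter, \emph{Normed K\"othe spaces: a non-commutative viewpoint}, Indag. Math. \textbf{25} (2014), 206--249.

\bibitem{DPS} P. Dodds, B. de Pagter and F. Sukochev, \emph{Noncommutative integration and operator theory}, Birkh\"auser, 2023.

\bibitem{DM} M. Dubois-Violette and T. Masson, \emph{On the first-order operators in bimodules}, Lett. Math. Phys. \textbf{37} (1996), 467--474.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{FGHS} K. Fang, T. Guo, J. Huang and F. Sukochev, \emph{Isometric structure in noncommutative symmetric spaces}, arXiv:2512.20972.

\bibitem{GH} T. Guo and J. Huang, \emph{Characterization of surjective isometries: the real case}, arXiv:2608.24567.

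\bibitem{HS} J. Huang and F. Sukochev, \emph{Hermitian operators and isometries on symmetric operator spaces}, J. Eur. Math. Soc. \textbf{26} (2024), 3287--3325. Statement numbers refer to arXiv:2101.03667.

\bibitem{JS} M. Junge and D. Sherman, \emph{Noncommutative $L^p$ modules}, J. Operator Theory \textbf{53} (2005), 3--34.

\bibitem{K51} R. Kadison, \emph{Isometries of operator algebras}, Ann. of Math. \textbf{54} (1951), 325--338.

\bibitem{K66} R. Kadison, \emph{Derivations of operator algebras}, Ann. of Math. \textbf{83} (1966), 280--293.

\bibitem{KPS} S. Krein, Yu. Petunin and E. Semenov, \emph{Interpolation of linear operators}, Amer. Math. Soc., 1982.

\bibitem{Lamperti} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem{Lumer61} G. Lumer, \emph{Semi-inner-product spaces}, Trans. Amer. Math. Soc. \textbf{100} (1961), 29--43.

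\bibitem{Lumer63} G. Lumer, \emph{On the isometries of reflexive Orlicz spaces}, Ann. Inst. Fourier \textbf{13} (1963), 99--109.

\bibitem{Sakai} S. Sakai, \emph{Derivations of $W^*$-algebras}, Ann. of Math. \textbf{83} (1966), 273--279.

\bibitem{ST} H. Schneider and R. Turner, \emph{Matrices hermitian for an absolute norm}, Linear and Multilinear Algebra \textbf{1} (1973), 9--31.

\bibitem{Sinclair} A. Sinclair, \emph{Jordan homomorphisms and derivations on semisimple Banach algebras}, Proc. Amer. Math. Soc. \textbf{24} (1970), 209--214.

\bibitem{Sourour} A. Sourour, \emph{Isometries of norm ideals of compact operators}, J. Funct. Anal. \textbf{43} (1981), 69--77.

\bibitem{Sukochev} F. Sukochev, \emph{Isometries of symmetric operator spaces associated with AFD factors of type $II$ and symmetric vector-valued spaces}, Integral Equations Operator Theory \textbf{26} (1996), 102--124.

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

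\bibitem{Yeadon} F. Yeadon, \emph{Isometries of non-commutative $L^p$-spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{90} (1981), 41--50.

\bibitem{Zaidenberg} M. Zaidenberg, \emph{A representation of isometries on function spaces}, Mat. Fiz. Anal. Geom. \textbf{4} (1997), 339--347.

\end{thebibliography}

\end{document}
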